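\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Quasi-Perfect Lee Codes of Every Length from Curves over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear $2$-quasi-perfect Lee codes of Camarero and Mart\'{\i}nez, of Mesnager, Tang and Qi, and of Satake have length $\frac{q\pm1}{2}$, where $q$ is a power of a prime $p\ge5$, and alphabet $\Z_p$. We remove both restrictions. We prove that a linear $2$-quasi-perfect Lee code exists in $\Z^n$ for every $n\ge1$, and in $\Z_m^n$ for every $m\ge2$ and every $n\ge n_0(m)$. In both cases the packing density is bounded below independently of $n$. Over $\Z$ it is at least $\frac25-o(1)$, and it exceeds $\frac23$ for infinitely many $n$, while the density of the earlier families tends to $\frac12$. In particular, binary and ternary linear quasi-perfect codes correcting two errors exist for all large lengths.
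\end{abstract}

\begin{IEEEkeywords}
Lee distance, quasi-perfect codes, subset sums, Sidon sets, curves of genus two, random graphs.
\end{IEEEkeywords}

\section{Introduction}
Let $\Z_m$ be the ring of integers modulo $m$, and write $\Z_\infty=\Z$. A \emph{linear Lee code} of length $n$ is a subgroup of $\Z_m^n$, considered with the Lee distance. It is \emph{perfect} if its packing radius equals its covering radius, and \emph{$t$-quasi-perfect} if these radii are $t$ and $t+1$. For $m=2,3$ the Lee distance is the Hamming distance.

Golomb and Welch \cite{GW70} conjectured that $\Z^n$, $n\ge3$, contains no perfect code of radius $t\ge2$. Leung and Zhou \cite{LZ20} proved this for linear codes of radius $2$, and a proof of the whole conjecture is announced in \cite{CHL26}. Thus a linear code in $\Z^n$, $n\ge3$, that corrects two errors has covering radius at least $3$. The question is for which $n$ this value is attained.

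Quasi-perfect codes of lengths $2$ and $3$ appear in \cite{AB03,HG14}. Camarero and Mart\'{\i}nez \cite{CM16} found $2$-quasi-perfect Lee codes of unbounded length, one for each prime $p\equiv\pm5\pmod{12}$, $p\ge7$. Using conics over $\F_q$, with $q=p^k$ and $p\ge5$, Mesnager, Tang and Qi \cite{MTQ16} obtained $p$-ary codes of length $\frac{q+1}2$ when $-3$ is a square in $\F_q$, and of length $\frac{q-1}2$ when it is not and $q>12$. Satake \cite{Sat26} used the curve $y=x^3$ to reach the length $\frac{q-1}2$ for all such $q\ge14$. These lengths form a set of natural density zero. The classical binary and ternary families also have special lengths (see \cite{BBDF07}). The gaps cannot be filled by deleting columns of a parity-check matrix, because a deleted column is never a signed sum of three or fewer of the remaining ones.

In this paper we show that linear $2$-quasi-perfect codes exist in $\Z^n$ for all $n\ge1$ (Theorem \ref{code Z}), and in $\Z_m^n$ for all $m\ge2$ and $n\ge n_0(m)$ (Theorem \ref{code Zm}). A threshold depending on $m$ is necessary. The main tool, Theorem \ref{tuning}, changes the length of a code. We adjoin about $\sqrt n$ random columns and keep a maximal set of old columns compatible with them. The deleted columns are then covered, and their number can be prescribed exactly.

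Several ingredients come from earlier work. The description of the codes by subset sums follows \cite{CM16,MTQ16}. The Sidon property of curves in their Jacobians is in Forey and Kowalski \cite{FK21}, and the random lifting of a Sidon set is an idea of Ruzsa \cite{Ruz98}. The analysis of the random greedy algorithm through a limiting tree is standard \cite{KMMS24}. Lattice packings of radius $2$ with density tending to $\frac23$ are due to Xiao and Zhou \cite{XZ24}; what we add at that density is the covering radius.

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:sums} translates the problem into subset sums. Section \ref{sec:curves} constructs subsets from curves. Section \ref{sec:graphs} adjusts their size by means of random graphs. The codes are obtained in Section \ref{sec:codes}.

\section{Preliminaries}\label{sec:prelim}
We use the following notation.
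\begin{itemize}
\item $\#S$ is the cardinality of $S$, and $S^{(i)}=S+\cdots+S$ with $i$ summands;
\item $m\in\{2,3,\dots\}\cup\{\infty\}$; for $m=\infty$ the condition $m\Gamma=0$ is void, and $m$ divides no positive integer;
\item $q=p^k$, $\mathrm{Tr}$ is the trace from $\F_q$ to $\F_p$, and $\zeta_p=e^{2\pi\sqrt{-1}/p}$;
\item $\chi$ is the quadratic character of $\F_q$ for odd $q$, with $\chi(0)=0$;
\item $f\gg g$ means $g=O(f)$, and $f\asymp g$ means $f\gg g\gg f$.
\end{itemize}

\subsection{Exponential sums, curves and primes}
\begin{theorem}[\cite{LN83}]\label{weil}
{\rm(1)} If $q$ is odd and $f\in\F_q[X]$ is not a constant multiple of a square, then $|\sum_{x}\chi(f(x))|\le(\deg f-1)\sqrt q$.

{\rm(2)} If $(a,b)\ne(0,0)$, then $|\sum_{x\ne0}\zeta_p^{\mathrm{Tr}(ax+b/x)}|\le2\sqrt q$.
\end{theorem}

The next statement combines \cite[Theorem 1.1]{Ruc90} and \cite[Theorem 1.2]{HNR09}.
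\begin{theorem}\label{hnr}
Let $P(T)=T^4+aT^3+bT^2+qaT+q^2\in\Z[T]$ be irreducible, with
$$0<a\le4\sqrt q,\qquad 2a\sqrt q-2q\le b\le \tfrac{a^2}4+2q,\qquad p\nmid b,\qquad a^2-b\ne q.$$
Then $P$ is the characteristic polynomial of Frobenius on the Jacobian $J$ of a curve $X$ of genus two over $\F_q$. In particular, $\#X(\F_q)=q+1+a$ and $\#J(\F_q)=P(1)$.
\end{theorem}

\begin{proposition}\label{gaps}
Let $q<q'$ be consecutive odd primes. If $q\ge10^5$, then $q'-q+1<q/(120\ln q)$. If $q<10^5$, then $q'-q-1\le4\sqrt q-4$.
\end{proposition}
\begin{proof}
Dusart \cite{Dus18} showed that $q'-q\le q/\ln^3q$ for $q\ge89693$, and $\ln^2(10^5)>132$. This gives the first claim. By the table of maximal prime gaps \cite{OHP14}, $q'-q$ is at most $2$, $4$, $14$, $72$ for $q$ less than $7$, $23$, $523$, $155921$, respectively. This gives the second.
\end{proof}

\subsection{Lee linear codes}
The Lee weight of $\mathbf c\in\Z_m^n$ is the least value of $\sum|c_i|$ over its integer representatives. Let $B_r^n$ be the set of words of weight at most $r$. For fixed $r$ we have $\#B_r^n\asymp n^r$, and for $m\ge7$
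$$\#B_2^n=2n^2+2n+1,\qquad \#B_3^n=\tfrac13(2n+1)(2n^2+2n+3).$$
The packing radius of a code $\mathcal C$ is the largest $r$ for which the sets $\mathbf c+B^n_r$, $\mathbf c\in\mathcal C$, are disjoint. The covering radius is the least $r$ for which they cover $\Z_m^n$. The \emph{density} of a linear code of packing radius $2$ is $\#B_2^n/[\Z_m^n:\mathcal C]$, which is at most $1$.

\subsection{Probabilistic tools}
\begin{theorem}\label{prob}
{\rm(1) (Chen--Stein \cite{AGG89})} Let $Y=\sum_\alpha Y_\alpha$ be a finite sum of indicators. Suppose that $Y_\alpha$ is independent of the family $(Y_\beta)_{\beta\notin D_\alpha}$, where $\alpha\in D_\alpha$. Then
$$|\Pr(Y=0)-e^{-\mathbb EY}|\le\sum_\alpha\sum_{\beta\in D_\alpha}\mathbb EY_\alpha\,\mathbb EY_\beta+\sum_\alpha\sum_{\beta\in D_\alpha\setminus\{\alpha\}}\mathbb E(Y_\alpha Y_\beta).$$

{\rm(2) (Efron--Stein \cite{BLM13})} If a function of $h$ independent variables changes by at most $c$ when one variable is changed, then its variance is at most $hc^2$.
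\end{theorem}

Let $\mathcal T_d$ be the Galton--Watson tree whose offspring law is Poisson with mean $d$. The \emph{$r$-ball} at a vertex of a graph is the rooted graph formed by the edges with an end at distance less than $r$ from that vertex. Let $\Phi$ be a rooted tree of depth at most $r$ with $v$ vertices, of which $v'$ have depth less than $r$. The $r$-ball at the root of $\mathcal T_d$ is isomorphic to $\Phi$ with probability
\begin{equation}\label{pgw}
d^{\,v-1}e^{-dv'}/\#\mathrm{Aut}\,\Phi .
\end{equation}

\section{Subset sums and Lee codes}\label{sec:sums}
Let $\Gamma$ be a finite Abelian group with $m\Gamma=0$. For a family $A=(\beta_1,\dots,\beta_n)$ in $\Gamma$, put
$$\mathcal C(\Gamma;A)=\Big\{\mathbf c\in\Z_m^n:\sum c_i\beta_i=0\Big\},\qquad \Sigma_r(A)=\Big\{\sum c_i\beta_i:\mathbf c\in B_r^n\Big\}.$$

\begin{definition}
A \emph{relation} in $A$ is a nonzero word of $\mathcal C(\Gamma;A)$ of weight at most $4$. The family $A$ is \emph{admissible} if it has no relation, that is, if distinct words of $B_2^n$ have distinct sums. It is \emph{complete} if $\Sigma_3(A)=\Gamma$.
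\end{definition}

The following criterion is essentially that of \cite{CM16,MTQ16}.
\begin{proposition}\label{criterion}
If $A$ is admissible and complete, and $\#B_2^n<\#\Gamma<\#B_3^n$, then $\mathcal C(\Gamma;A)$ is $2$-quasi-perfect and has index $\#\Gamma$.
\end{proposition}
\begin{proof}
The map $\mathbf c\mapsto\sum c_i\beta_i$ is injective but not surjective on $B_2^n$, and surjective but not injective on $B_3^n$.
\end{proof}

We now describe the sets whose size will be adjusted in Section \ref{sec:graphs}. Fix the following data: $m$, a constant $C$, a finite Abelian group $L$ with $mL=0$, subsets $\Lambda=\{\pm\lambda_1,\dots,\pm\lambda_j\}$ and $\Omega$ of $L$, and an element $\mu\in\Omega$. We require that $\#\Lambda=2j$ if $m\ne2$, that $j=1$ if $m=2$, and that
\begin{equation}\label{labels}
\Omega\cap\Lambda^{(3)}=\emptyset,\qquad 2\mu\notin\Lambda^{(2)}\setminus\{0\}.
\end{equation}

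\begin{definition}
Let $K$ be an Abelian group with $mK=0$ and $\#K\le CN^2$, and let $\Gamma=L\times K$. The first component of an element of $\Gamma$ is its \emph{label}. Let $A\subset\Gamma$ be a union of \emph{blocks} $A_1,\dots,A_j$, where $A_i$ has $N/j$ elements, all with label $\lambda_i$. Put $H=A\cup-A$. An element $z\notin H\cup\{0\}$ is \emph{outer} if its label is in $\Omega+\Lambda^{(2)}$, and \emph{inner} otherwise. We call $A$ a \emph{seed of size $N$} if the following hold.

(S1) $A$ is admissible.

(S2) Every inner $z$ equals $u_1+u_2+u_3$ for at least $N/C$ triples in $H^3$.

(S3) If $m\ne2$, each of the following conditions holds for at most $CN$ elements $w\in\Omega\times K$:
$$2w\in g+H\ \ (\text{any fixed }g\in\Gamma);\qquad 2w\in\{2u:u\in H\};\qquad cw\in H\cup\{0\}\ \ (c\in\{3,4\},\ m\nmid c).$$
\end{definition}

\section{Subsets and subset sums from curves}\label{sec:curves}
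In the first three subsections $m=\infty$.

\subsection{Curves of genus two}
\begin{lemma}\label{pencil}
Let $q$ be odd, and let $X$ be a curve of genus two over $\F_q$ with Jacobian $J$. Suppose that $X$ has exactly one rational Weierstrass point $O$, and that $\#X(\F_q)=2n+1>q+1$. Then $J(\F_q)$ contains an admissible complete set of size $n$.
\end{lemma}
\begin{proof}
The hyperelliptic involution $\iota$ splits $X(\F_q)\setminus\{O\}$ into $n$ pairs, and $[\iota P-O]=-[P-O]$. Let $A$ contain one class $[P-O]$ from each pair.

A relation gives an effective divisor $D\sim eO$, with $1\le e\le4$, whose support contains neither $O$ nor a pair $\{P,\iota P\}$. A function with divisor $D-eO$ lies in the Riemann--Roch space of $4O$. This space is spanned by $1,x,x^2$, where $x$ has polar divisor $2O$. Hence $\iota D=D$, a contradiction.

Let $z\in J(\F_q)$. By Riemann--Roch, the class $z+3O$ contains exactly $q+1$ effective rational divisors, and every rational point lies in one of them. As $\#X(\F_q)>q+1$, one of these divisors contains two distinct rational points. Its third point is then rational too, so $z\in\Sigma_3(A)$.
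\end{proof}

\begin{theorem}\label{genus two}
Let $q$ be an odd prime power with $0<2n-q\le4\sqrt q-4$. Then some group $\Gamma$ with $2n^2+2n+1<\#\Gamma<(2n+1)^2$ contains an admissible complete set of size $n$.
\end{theorem}
\begin{proof}
Put $a=2n-q$. The interval for $b$ in Theorem \ref{hnr} has length $(2\sqrt q-\frac a2)^2\ge4$. So it contains an odd $b>\frac{a^2}4+2q-4$ with $p\nmid b$. Then $a^2-b$ is even, hence different from $q$, and $P(T)\equiv T^4+T^3+T^2+T+1\pmod 2$ is irreducible. We obtain a curve $X$ with $2n+1$ rational points.

By the congruence, Frobenius has order $5$ on $J[2]$. This group is generated by the differences of the six Weierstrass points. So Frobenius permutes these points as a $5$-cycle, and Lemma \ref{pencil} applies. Finally,
$$(q+1+\tfrac a2)^2-4<P(1)\le(q+1+\tfrac a2)^2<(2n+1)^2 .$$
The left side exceeds $2n^2+2n+1$ by $\frac{(q+1)^2}2-\frac{a^2}4-\frac92$, which is positive because $a\le q$ and $q\ge3$.
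\end{proof}

\subsection{Lifts of a cubic curve}
\begin{theorem}\label{lift}
Let $q\ge10^5$ be a prime, and let $M$ be odd with $3\le M<q/(120\ln q)$. Then $\F_q^2\times\Z_M$ contains an admissible complete set of size $\frac{q-1}2+\frac{M-1}2$.
\end{theorem}
\begin{proof}
Choose $k_1,\dots,k_{(q-1)/2}\in\Z_M$ independently and uniformly. Let $A$ consist of
$$\beta_x=(x,x^3,k_x)\quad(1\le x\le\tfrac{q-1}2),\qquad \beta'_x=(x,x^3,k_x+x)\quad(1\le x\le\tfrac{M-1}2).$$
We use the identity
\begin{equation}\label{cubes}
(x+y+w)^3-x^3-y^3-w^3=3(x+y)(y+w)(w+x).
\end{equation}
It shows that four elements of $\F_q$ whose sum and sum of cubes vanish form two opposite pairs. So the points $(x,x^3)$, $1\le x\le\frac{q-1}2$, are admissible, as in \cite{Sat26}. A relation in $A$ therefore has the form $\sum c_x(\beta'_x-\beta_x)=0$ with $1\le\sum|c_x|\le2$. This is impossible, since none of $x$, $2x$, $x\pm y$ vanishes modulo $M$ for distinct $x,y\in[1,\frac{M-1}2]$.

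The elements $\pm(\beta_x'-\beta_x)$ are all the $(0,0,k)$ with $k\ne0$. Hence $\Sigma_3(A)$ contains every $(a,a^3,k)$. Now let $b\neq a^3$, and consider the system $x+y+w=a$, $x^3+y^3+w^3=b$. Put $(\xi,\eta,\tau)=(a-x,a-y,a-w)$ and $e=(a^3-b)/3\ne0$. By (\ref{cubes}), the system becomes $\xi+\eta+\tau=2a$, $\xi\eta\tau=e$. The number of solutions is
$$q-1+\sum_{\tau}\chi\big(\tau(\tau(2a-\tau)^2-4e)\big)\ge q-1-3\sqrt q,$$
by Theorem \ref{weil}, because the quartic has a simple root at $0$.

At most two solutions have a given value in a given position. At most $6$ have a zero among $x,y,w$, at most $9$ have two equal entries, and none has two opposite entries. Each of the others shares an entry, up to sign, with at most $36$ solutions, itself included. So we can select $(q-3\sqrt q-16)/36\ge q/40$ solutions whose entries are all nonzero and distinct up to sign.

The corresponding signed sums of three $\beta_x$ lie above $(a,b)$, and their last coordinates are independent and uniform. Thus $A$ fails to be complete with probability at most $q^2Me^{-q/(40M)}<1$.
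\end{proof}

\subsection{A line in $\F_{q^2}$}
The next set is built on the Sidon set of Bose \cite{Bos42}; compare \cite{XZ24}.
\begin{theorem}\label{line}
Let $q\ge13$ be a prime power with $q\equiv1\pmod6$. Then some group of order $3(q^2-1)$ contains an admissible complete set of size $q$.
\end{theorem}
\begin{proof}
Let $\delta\in\F_q$ be a nonsquare, and put
$$\Gamma=(\Z\times\F_{q^2}^\times)/\langle(3,-8\delta\sqrt\delta)\rangle,\qquad A=\{(1,\sqrt\delta-x):x\in\F_q\}.$$
For $a\in\F_q$, the monic cubics over $\F_q$ with value $a\sqrt\delta$ at $\sqrt\delta$ are $g_{a,t}=(X-t)(X^2-\delta)+aX$, $t\in\F_q$.

The coefficients of a relation have sum $0$ or $\pm3$. In the first case, two distinct monic polynomials of the same degree, at most $2$, agree at $\sqrt\delta$. This is impossible. In the second case some $g_{-8\delta,t}$ splits over $\F_q$. But its discriminant $4\delta(t^2+27\delta)^2$ is a nonsquare; it is nonzero because $-3$ is a square. So $A$ is admissible.

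For completeness it suffices, by symmetry, to treat $(1,z)$ and $(0,z)$. Write $z^{-1}=\alpha+\beta\sqrt\delta$. The equation $\beta(\delta+xy)-\alpha(x+y)=1$ has a solution in $\F_q$. It says that $(\sqrt\delta-x)(\sqrt\delta-y)/z=\sqrt\delta-w$ for some $w\in\F_q$, so $(1,z)\in\Sigma_3(A)$. The $q^2-q$ quotients $(\sqrt\delta-x)/(\sqrt\delta-y)$, $x\ne y$, are distinct and lie outside $\F_q$. So $(0,z)\in\Sigma_2(A)$ for $z\notin\F_q$.

Finally, let $z\in\F_q\setminus\{0,1\}$ and $a=-8\delta z$. We need some $g_{a,t}$ to split. Each $x\in\F_q$ is a root of one $g_{a,t}$, and the quadratic cofactor has discriminant $D(x)/(x^2-\delta)^2$, where
$$D(x)=a^2x^2+4\delta(x^2-\delta)(x^2-\delta+a).$$
As a quadratic in $x^2$, $D$ has discriminant $a^3(a+8\delta)\ne0$. So $D$ is not a constant multiple of a square. Since $3\sqrt q<q$, Theorem \ref{weil} gives an $x$ with $\chi(D(x))\ge0$.
\end{proof}

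\subsection{Seeds}
The seeds use the data below. Those for $m=2$ and $m=4$ are the parity-check columns of the extended double-error-correcting BCH code and of the quaternary Preparata code \cite{HKCSS94}.
$$\begin{array}{c|c|c|c|c|c}
m&p&L&\lambda_1,\dots,\lambda_j&\Omega&\mu\\\hline
2,\ 4&2&\Z_m&1&\{0\}&0\\
3&3&\Z_3^2&(1,0)&\{(0,\pm1)\}&(0,1)\\
5&5&\Z_5&1&\{0\}&0\\
6&3&\Z_6^2&(1,0),(0,1)&\Omega^*&(1,1)\\
8&2&\Z_8^2&(1,0),(0,1)&\Omega^*&(1,1)\\
9&3&\Z_9&1&\{\pm2,\pm4\}&2\\
\text{prime}\ge7&m&\Z_m&1&\Z_m\setminus\{\pm1,\pm3\}&2\\
\infty&\text{any prime}\ge5&\Z_5&1&\{0\}&0
\end{array}$$
Here $\Omega^*$ consists of $(\pm3,\pm2)$, $(\pm2,\pm3)$ and the pairs with two odd coordinates. In each row one checks directly that (\ref{labels}) holds, and that $\Omega+\Lambda^{(2)}$ contains every label outside $\Lambda$, except the label $0$ when $m=3$.

\begin{theorem}\label{seeds}
For each row there is a constant $C$ with the following property. Let $q=p^k$ be large, with $k$ odd if $m\le4$. If $j=1$, there is a seed with $N=q$ and $\#K=q^2$. If $j=2$, there is a seed with $N=2q/p$ and $\#K=q^2/p$. For $m=\infty$, $C$ does not depend on $p$.
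\end{theorem}
\begin{proof}
For $m=2$ take $K=\F_q^2$ and $A=\{(1,(x,x^3)):x\in\F_q\}$. Relations have even weight, and $x+y\ne0$ and $x^3+y^3$ determine $\{x,y\}$. This gives (S1). The elements with parameters $t+\xi$, $t+\rho\xi$, $t+\xi+\rho\xi$ have sum $(1,(t,t^3+\xi^3(\rho^2+\rho)))$. Cubing is bijective since $k$ is odd, so each $\rho\notin\F_2$ gives a representation of a given inner element. This is (S2).

Let $m\ne2$. If $j=1$, put $U=\F_q$ and $c_1=0$. If $j=2$, put $U=\ker\mathrm{Tr}$ and $c_1=0$, and choose $c_2\notin U$. Let $K=U\times\F_q$ with the law
$$(x,v)+(x',v')=(x+x',\,v+v'+xx').$$
Its exponent is $p$ for odd $p$, and $4$ for $p=2$. Put $a_i(x)=(x,-c_ix)$ and $A_i=\{(\lambda_i,a_i(x)):x\in U\}$. For odd $p$ these are pieces of a parabola, in the coordinates $(x,x^2-2v)$. We have
\begin{align}
a_i(y+\xi)-a_i(y)&=(\xi,\,-\xi(y+c_i)),\label{diff}\\
a_i(t+\xi)+a_i(t+\eta)-a_i(t+\xi+\eta)&=(t,\,-c_it+\xi\eta).\label{triple}
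\end{align}
For $m=3$ we also have
\begin{equation}\label{ternary}
a_1(t)+a_1(t+\xi)+a_1(t+\eta)=(\xi+\eta,\ 2t(\xi+\eta)+\xi\eta).
\end{equation}

(S1) By (\ref{diff}), a nonzero difference within a block determines the block and both terms. This excludes the relations having an integer representative of weight at most $4$ with sum $0$ on each block. The labels force these sums to vanish modulo $m$, so only two cases remain. For $m=3$, three distinct elements might have sum $0$, which (\ref{ternary}) excludes. For $m=4$, four distinct elements might have sum $0$. Their parameters are then $t,t+\xi,t+\eta,t+\xi+\eta$, and their sum in $K$ is $(0,\xi^2+\xi\eta+\eta^2)$. This is nonzero because $k$ is odd.

(S2) By (\ref{triple}), an inner element with label $\pm\lambda_i$ has a representation for each solution of $\xi\eta=e$ in $U^2$, where $e\ne0$ depends on the element. There are $q-1$ solutions if $j=1$. If $j=2$, their number is
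$$p^{-2}\sum_{\alpha,\beta\in\F_p}\sum_{\xi\ne0}\zeta_p^{\mathrm{Tr}(\alpha\xi+\beta e/\xi)}\ge\frac{q-1}{p^2}-2\sqrt q.$$
It remains to treat $z=(0,(x,v))\ne0$ for $m=3$. If $x\ne0$, then (\ref{ternary}) gives a representation for each $\xi$. If $x=0$, one of $\pm v$ equals $-\xi^2$, since $-1$ is a nonsquare. Then (\ref{ternary}) represents $z$ or $-z$ for every $t$.

(S3) The bounds are immediate when the multiplier is prime to $p$. Let $p=2$. Then $2(x,v)=(0,x^2)$, so doubling in $K$ has fibres of size $q$. Also, $g+H$ has at most $2j$ elements whose $U$-coordinate is $0$. This gives the first bound. The remaining conditions are never satisfied. Indeed, for $\omega\in\Omega$ we have $2\omega\ne\pm2\lambda_i$ if $m=4,8$, $3\omega\notin\Lambda\cup\{0\}$ if $m=6,9$, and $4\omega\notin\Lambda\cup\{0\}$ if $m=8$.
\end{proof}

\section{Random graphs from seeds}\label{sec:graphs}
In this section we consider a sequence of seeds with fixed data and $N\to\infty$, and integers $n$ with $n/N\to\rho\in(0,1)$. Define $d>0$ by $\ln(1+d)/d=\rho$. Implied constants may depend on the data and on $d$, and ``whp'' means with probability tending to $1$. By (S1), $\#K\asymp N^2$.

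\subsection{The graphs $G_0$ and $G$}
Let $W_0=(w_1,\dots,w_h)$ consist of independent uniform elements of $\{\mu\}\times K$. The \emph{forms} are the differences $w_i-w_{i'}$, $i<i'$, together with the sums $w_i+w_{i'}$ if $m\ne2$ and $2\mu=0$. Each form is uniform on $\{0\}\times K$. Let $G_0$ be the graph on $A$ in which $a\neq b$ are adjacent if some form equals $\pm(a-b)$.

By (S1), a form produces at most one edge. It produces a given pair inside a block with probability $\kappa/\#K$, where $\kappa=1$ if $m=2$ and $\kappa=2$ otherwise. We choose $h\asymp\sqrt N$ so that the number $F$ of forms satisfies
\begin{equation}\label{mean}
F\cdot\frac{\kappa}{\#K}\cdot\frac Nj\longrightarrow d .
\end{equation}
Put $\Delta=\ln^3N$ and $s=\lceil\ln^{30}N\rceil$. Let $W_1$ consist of $s$ further independent uniform elements of $\{\omega\}\times K$ for each $\omega\in\Omega$. Let $W$ be the family formed by $W_0$ and $W_1$.

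\begin{lemma}\label{sparse}
{\rm(1)} For a fixed $Y\subset\Gamma$ with $\#Y=O(N)$, we have $\#(Y\cap\Sigma_2(W))=O(\sqrt N)$ with probability $1-o(N^{-2})$.

{\rm(2)} Whp every translate of $H$ contains at most $\Delta$ elements of $\Sigma_2(W)$.

{\rm(3)} Whp one can delete at most $\ln N$ members of $W$ so that the remaining family $W'$ is admissible and, if $m\ne2$, satisfies $2a\notin\Sigma_2(W')$ for all $a\in A$.
\end{lemma}
\begin{proof}
(1) Join two members $w,w'$ of $W$ if one of $\pm w\pm w'$ lies in $Y$. Let $D=\lceil\ln N\rceil$. Exposing vertices outward from the roots shows that a given forest with $D$ edges occurs with probability at most $O(1/N)^D$. There are $O(N)$ possible edges, so some such forest occurs with probability at most $O(1)^D/D!=o(N^{-2})$. Otherwise the graph has fewer than $2D$ non-isolated vertices, hence $O(D^2)$ edges. The other elements of $\Sigma_2(W)$ are $0$, $\pm w$ and $\pm2w$, and there are $O(\sqrt N)$ of them.

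(2) Take $Y=g+H$. The events $w\in\pm Y$ and, for $m\ne2$, $2w\in\pm Y$ have probability $O(1/N)$, by (S3). With probability $1-o(N^{-2})$ they occur for fewer than $D$ members. The proof of (1) then gives $O(D^2)$ elements in all. There are $O(N^2)$ choices of $g$.

(3) There are $O(N^2)$ words of weight at most $4$ with a coefficient $\pm1$, and each is a relation with probability at most $1/\#K$. The other nonzero words are $\pm2w\pm2w'$ and $\pm cw$ with $2\le c\le4$. There are $O(N)$ of them, and each is a relation with probability $O(1/N)$, by (S3). For $m\neq2$, each of the $O(N)$ nonzero words of weight at most $2$ has its sum in $\{2u:u\in H\}$ with probability $O(1/N)$, again by (S3); also $2a\ne0$ by (S1). So the expected number of offending words is $O(1)$. Apply Markov's inequality, and delete one member from each.
\end{proof}

Let $G$ be the graph on $A$ in which $a\ne b$ are adjacent if $a+b$ or $a-b$ lies in $\Sigma_2(W')$. Put $Z=A\cap\Sigma_3(W')$. By Lemma \ref{sparse}(2), whp $G\cup G_0$ has maximum degree at most $\Delta$, and $\#Z=O(\Delta\sqrt N)$.

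By (\ref{labels}), an edge of $G$ arising from $\pm w_i\pm w_{i'}$, with two distinct members of $W_0$, is an edge of $G_0$. An edge of $G_0$ is an edge of $G$ unless its form involves a deleted member. Hence $G$ and $G_0$ differ in $O(s\sqrt N)$ edges.

\subsection{Representations of inner and outer elements}
The \emph{support} of a list of elements of $H$ is the set of $a\in A$ such that $a$ or $-a$ is in the list. A subset of $A$ is \emph{free} if it is independent in $G$ and disjoint from $Z$.

\begin{lemma}\label{reps}
Whp the following hold.

{\rm(1)} Every inner $z$ has $\gg N$ representations $z=u_1+u_2+u_3$, with $u_i\in H$, whose supports are free and pairwise disjoint.

{\rm(2)} Every outer $z\notin\Sigma_3(W')$ has $\gg s$ representations $z=w+u+u'$, with $w\in W'$ and $u,u'\in H$, such that the supports of the pairs $(u,u')$ are free and pairwise disjoint.
\end{lemma}
\begin{proof}
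(1) For $u\in H$ we have $z-u\ne0$. So by (S1), each $u$ lies in $O(1)$ of the triples in (S2). Independently of $W$, fix $\gg N$ triples with disjoint supports. Let $Y$ be the set of all $\pm a\pm b$ with $a\ne b$ in a common support. By Lemma \ref{sparse}(1), whp for all $z$ only $O(\sqrt N)$ supports contain an edge. At most $\#Z$ supports meet $Z$.

(2) Fix $W_0$ such that every translate of $H$ contains at most $\Delta$ elements of $\Sigma_2(W_0)$. We have
$$\Sigma_3(W)\subseteq\big(\Sigma_1(W)+\Sigma_2(W_0)\big)\cup\big(\Sigma_3(W_1)+\Sigma_1(W_0)\big).$$
So, whatever the values of $W_1$,
\begin{equation}\label{uniform}
\#\big((g+H)\cap\Sigma_3(W)\big)\le N^{0.6}\ \text{ for all }g\in\Gamma,\qquad\#\Sigma_2(W)=O(N).
\end{equation}

Fix an outer $z$. Call $w\in W_1$ a \emph{candidate} if $z-w=u+u'$ with $u,u'\in H$ and $u'\ne\pm u$. By (S1), $w$ and $\{u,u'\}$ determine each other. For a suitable $\omega\in\Omega$, a member with label $\omega$ is therefore a candidate with probability $\gg1$. By Chernoff's bound, there are $\gg s$ candidates with probability $1-o(N^{-2})$.

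Call a candidate \emph{spoiled} if $u$ or $u'$ lies in $\Sigma_3(W)$, or if its support meets that of another candidate, or if $m\ne2$ and $u-u'\in\Sigma_2(W)$. Let $V$ be $W$ without $w$. We claim that, for any fixed $V$, only $O(N^{1.6})$ values of $w=z-u-u'$ are spoiled candidates. Up to exchanging $u$ and $u'$, the possibilities are the following. Coefficients divisible by $m$ do not occur, and $m\neq2$ in the last four cases.
\begin{itemize}
\item $u\in\Sigma_3(V)$, or $\pm u$ is in the support of another candidate. This leaves $O(N^{0.6})$ choices of $u$.
\item $u\pm w\in\Sigma_2(V)$. For each $u$, (\ref{uniform}) leaves $O(N^{0.6})$ choices of $u'$.
\item $u\pm2w\in\Sigma_1(V)$, or $u=\pm3w$. By (S3), this leaves $O(N^{1.5})$ values of $w$.
\item $u-u'\in\Sigma_2(V)$. By (S1) and (\ref{uniform}), this leaves $O(N)$ pairs.
\item $u-u'\pm w\in\Sigma_1(V)$. Then $z-2u'$ or $2u-z$ lies in $\Sigma_1(V)$. Doubling is at most two-to-one on $H$, by (S1), so this leaves $O(N^{1.5})$ pairs.
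\item $u-u'=\pm2w$. Then $2z$ equals $3u+u'$ or $u+3u'$, which leaves $O(N)$ pairs.
\end{itemize}
This proves the claim.

The reason for which a candidate is spoiled involves at most three other members of $W_1$. Suppose that $49$ candidates are spoiled, and join each to those among them that its reason involves. This graph has average degree at most $6$, so it has an independent set of size $7$. Each of these seven candidates remains spoiled when the other six are removed from $W$. For seven given members, conditionally on the rest of $W$, these events are independent and have probability $O(N^{-0.4})$ each. Hence $49$ candidates are spoiled with probability $O(s^7N^{-2.8})=o(N^{-2})$.

So whp every outer $z$ has $\gg s$ unspoiled candidates in $W'$. If $z\notin\Sigma_3(W')$, each of them also satisfies $u+u'\notin\Sigma_2(W')$. Its support is therefore free.
\end{proof}

\subsection{Maximal independent sets of prescribed size}
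A \emph{switch} is a component of $G_0$ that is a path on three vertices. A maximal independent set contains either the middle vertex of a switch or both of its ends.

\begin{lemma}\label{greedy}
Whp $G_0$ has a maximal independent set $I$ with $\#I=n+o(N)$ that contains the middle vertex of $\gg N$ switches and the ends of $\gg N$ switches.
\end{lemma}
\begin{proof}
We first show that, for each $r$ and $\Phi$, the proportion of vertices whose $r$-ball is isomorphic to $\Phi$ tends in probability to (\ref{pgw}). We use the following fact.

$(*)$ Given the values of some forms in pairwise disjoint variables, any other form produces an edge at a given vertex $a$ with probability $O(1/N)$.

Indeed, after the conditioning each $w_i$ is still uniform, and variables not in a common conditioned form are independent. So the new form is uniform, unless it has the same variables as a conditioned form. In that case it differs from that form by $\pm2w_{i'}$. It has to lie in $\pm a+H$, and (S3) applies.

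Fix $a\in A$. Embed $\Phi$ in the block of $a$ with root $a$, and assign to its edges forms in pairwise disjoint variables. There are $(1+o(1))(FN/j)^{v-1}$ ways to do so. The forms produce the assigned edges with probability $(\kappa/\#K)^{v-1}$. Given this, consider the event that no other form produces an edge at the $v'$ vertices of depth less than $r$. By $(*)$, the $O(h)$ other forms containing a used variable violate it with probability $o(1)$. Among the forms in unused variables, the expected number of violations tends to $dv'$, by (\ref{mean}). By Theorem \ref{prob}(1) and $(*)$, there is none with probability $e^{-dv'}+o(1)$, since $h^3/N^2\to0$.

Each outcome is counted at most $\#\mathrm{Aut}\,\Phi$ times. So the probability that the $r$-ball at $a$ is isomorphic to $\Phi$ is at least (\ref{pgw}) minus $o(1)$, uniformly in $a$. The numbers (\ref{pgw}) sum to $1$ over all $\Phi$, so this probability tends to (\ref{pgw}).

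Adding or deleting an edge changes the number of vertices with $r$-ball $\Phi$ by $O_{r,\Phi}(1)$. This is because, before or after the change, an affected root is joined to an end of the edge by a path of length less than $r$ whose vertices have degree at most $v$. Changing one $w_i$ changes $O(h)$ edges. By Theorem \ref{prob}(2), the variance of the number is $O_{r,\Phi}(h^3)=o(N^2)$. This proves the convergence.

By a diagonal argument we may now assume that all these proportions converge, and that all degrees are at most $\Delta$. Give the vertices independent uniform times in $[0,1]$. Scan them in order of time, and put a vertex in $I$ if none of its neighbours is already there. The decision at $a$ is determined by its $r$-ball and the times in it, unless a path of $r$ edges with decreasing times starts at $a$. In $\mathcal T_d$, such a path starts at the root with probability at most $d^r/(r+1)!$. Each $r$-ball meets only $O(\Delta^{2r})=o(N)$ others. Apply Chebyshev's inequality and then let $r\to\infty$. It follows that $\#I/N$ tends in probability to the probability that the root of $\mathcal T_d$ is chosen.

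Let $y(x)$ be the probability that this root is chosen and has time at most $x$. A root with time $t$ is chosen exactly when no child with an earlier time is chosen in its own subtree. The number of such children is Poisson with mean $d\cdot y(t)$. So $y'=e^{-dy}$ and $y(0)=0$, which gives $y(1)=\ln(1+d)/d=\rho$.

Finally, by (\ref{pgw}) there are $(\frac12d^2e^{-3d}+o(1))N$ switches. Their middle vertices are chosen independently, each with probability $\frac13$. Some choice of times therefore has all the required properties.
\end{proof}

\begin{theorem}\label{tuning}
Fix the data of Section \ref{sec:sums} and $\varepsilon>0$. Let $A\subset\Gamma$ be a seed of sufficiently large size $N$. Then $\Gamma$ contains an admissible complete set of size $n$ for every integer $n$ with $\varepsilon N\le n\le(1-\varepsilon)N$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$ and $n/N\to\rho\in(0,1)$. Fix $W$ satisfying Lemmas \ref{sparse}, \ref{reps} and \ref{greedy}.

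Mark each vertex of $A\setminus Z$ independently with probability $\theta=\ln^{-7}N$. Let $S_0$ be the set of marked vertices with no marked neighbour in $G$. A free set of at most three vertices lies in $S_0$ with probability at least $\theta^3(1-\theta)^{3\Delta}\ge\theta^3/2$. For each $z$ in Lemma \ref{reps}, we can select $\gg s/\Delta^2$ supports with disjoint closed neighbourhoods, and for these the events are independent. Since $s\theta^3/\Delta^2\ge\ln^3N$, the probability that none lies in $S_0$ is $o(N^{-2})$. So there is a free set $S_0$ with $\#S_0\le2\theta N$ such that
\begin{equation}\label{core}
\Gamma\setminus H\subseteq\Sigma_3(W'\cup S_0).
\end{equation}

Let $S$ be any maximal independent set of $G-Z$ containing $S_0$. We show that $W'\cup S$ is admissible and complete. A relation must involve both $W'$ and $S$, since each is admissible. If its part in $S$ has weight $1$, then $S$ meets $Z$. If that part has weight $2$, then $S$ contains an edge, or $m\ne2$ and $2a\in\Sigma_2(W')$ for some $a\in A$. If it has weight $3$, then $\Omega$ meets $\Lambda^{(3)}$. All of these are excluded. Next, every $a\in A$ lies in $S$, lies in $Z$, or has a neighbour in $S$. In each case $\pm a\in\Sigma_3(W'\cup S)$. Together with (\ref{core}), this gives completeness.

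It remains to choose $S$ with $\#S+\#W'=n$. Let $E$ consist of $Z$, $S_0$ and the ends of the edges in which $G$ and $G_0$ differ. Then $\#E=O(\theta N)$. Measure distances in $G\cup G_0$. Remove from $I$ the vertices within distance $1$ of $E$, add $S_0$, and extend the result to a maximal independent set $S$ of $G-Z$. A vertex at distance at least $3$ from $E$ is a retained vertex of $I$ or is adjacent in $G$ to one. So $S$ and $I$ differ in $O(\theta\Delta^2N)=o(N)$ vertices, and $\#S+\#W'=n+o(N)$.

The switches disjoint from $E$ are components of $G-Z$, and $S$ agrees with $I$ on them. There are $\gg N$ of them in each of the two states. Changing the state of one switch changes $\#S$ by $+1$ or $-1$, according to its state, and keeps $S$ a maximal independent set containing $S_0$. After $o(N)$ such changes, $\#S+\#W'=n$. This is a contradiction.
\end{proof}

\section{$2$-Quasi-Perfect Lee Codes of Prescribed Length}\label{sec:codes}
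\subsection{Quasi-perfect Lee codes in $\Z^n$}
\begin{theorem}\label{code Z}
For every $n\ge1$ there is a linear $2$-quasi-perfect Lee code in $\Z^n$. Its density can be taken

{\rm(1)} at least $\frac25-o(1)$ as $n\to\infty$;

{\rm(2)} greater than $\frac12$ if $0<2n-q\le4\sqrt q-4$ for some odd prime power $q$;

{\rm(3)} greater than $\frac23$ if $n\ge13$ is a prime power with $n\equiv1\pmod6$.
\end{theorem}
\begin{proof}
For $n=1$ take $6\Z$. For $n\ge2$ we have $(2n+1)^2\le\#B_3^n$. So (2) and (3) follow from Proposition \ref{criterion} with Theorems \ref{genus two} and \ref{line}.

Let $n\ge2$, and let $q<2n<q'$ with $q,q'$ consecutive primes. If $q<10^5$, then Proposition \ref{gaps} shows that (2) applies. If $q\ge10^5$, put $M=2n+2-q$. Then $M$ is odd and $3\le M\le q'-q+1<q/(120\ln q)$. Theorem \ref{lift} gives an admissible complete set of size $n$ in a group of order $q^2M$. Since $q/2<n<q$, we have $\#B_2^n<3q^2\le q^2M<q^3/6<\#B_3^n$. Proposition \ref{criterion} now gives existence for every $n$.

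For (1), fix $0<\varepsilon<\frac13$. For large $n$, the prime number theorem gives a prime $q$ with $(1-2\varepsilon)q\le n\le(1-\varepsilon)q$. Theorems \ref{seeds} and \ref{tuning}, with $m=\infty$, give an admissible complete set of size $n$ in a group of order $5q^2$. Proposition \ref{criterion} applies, and the density is at least $\frac25(1-2\varepsilon)^2$.
\end{proof}

\begin{example}
The length $5$ does not occur in the families of \cite{CM16,MTQ16,Sat26}. Let
$$\mathcal C=\{\mathbf c\in\Z^5: c_1+5c_2+14c_3+17c_4+25c_5\equiv0\pmod{71}\}.$$
The $61$ words of $B_2^5$ give all residues except $\pm7,\pm23,\pm27,\pm33,\pm35$. Each of these differs by $1$ from a residue that is attained. So $\mathcal C$ is $2$-quasi-perfect, with density $\frac{61}{71}$. It arises from Lemma \ref{pencil} for the curve $y^2=x^5-x+1$ over $\F_5$.
\end{example}

\subsection{Quasi-perfect Lee codes in $\Z_m^n$}
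\begin{theorem}\label{code Zm}
For every integer $m\ge2$ there is an $n_0(m)$ such that, for every $n\ge n_0(m)$, there is a linear $2$-quasi-perfect Lee code in $\Z_m^n$ of index $O_m(n^2)$. If $m\ge5$ is a prime, its dimension is within $2$ of the largest dimension of a linear code in $\Z_m^n$ correcting two Lee errors.
\end{theorem}
\begin{proof}
First let $m$ occur in the table. The sizes $N$ in Theorem \ref{seeds} form a geometric progression of ratio $p$ or $p^2$. For large $n$, take the least $N$ with $n\le0.9N$. Then $n>0.9N/p^2$. Theorem \ref{tuning} gives an admissible complete set of size $n$ in a group $\Gamma$ of order $O_m(n^2)$. By (S1), $\#\Gamma\ge\#B_2^N>\#B_2^n$, and $\#\Gamma<\#B_3^n$ for large $n$. So Proposition \ref{criterion} applies.

Any other $m$ has a divisor $m'$ that is a prime at least $5$ or one of $6,8,9$. A nonzero integer vector of weight at most $4$ is nonzero modulo $m'$. So the set constructed for $m'$ is also admissible and complete for $m$, and Proposition \ref{criterion} applies again.

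If $m=p\ge5$ is a prime, then $N=p^k$ and $\#\Gamma=p^{2k+1}$. Since $n>0.9p^{k-1}$, we have $\#B_2^n>p^{2k-2}$. So every linear code correcting two errors has codimension at least $2k-1$.
\end{proof}

\begin{remark}
The threshold must depend on $m$. For a prime $p$, the index of a linear $2$-quasi-perfect code in $\Z_p^n$ is a power of $p$ between $\#B_2^n$ and $\#B_3^n$. If $p$ is large and $0.71p\le n\le0.9p$, then $p^2<\#B_2^n<\#B_3^n<p^3$. Hence $n_0(p)>0.9p$ for large $p$.
\end{remark}

\section*{Concluding Remarks}
Theorem \ref{code Z} settles the existence of $2$-quasi-perfect Lee codes over $\Z$. Theorem \ref{code Zm} settles it over each $\Z_m$ up to finitely many lengths. Our proof gives no explicit value of $n_0(m)$, and we do not know whether the density over $\Z$ can tend to $1$.

We have not obtained $t$-quasi-perfect codes for $t\ge3$. The construction of Lemma \ref{pencil} does not extend to hyperelliptic curves of genus $t$. If $D\ne\iota D$ is a place of degree two, the Riemann--Roch argument shows that $[D-2O]$ is not a sum of fewer than $2t-1$ classes of rational points, and $2t-1>t+1$.

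\end{document}
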